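\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Clustered Variants of the\\ Dominating Hadwiger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dominating $K_{s+1}$-model is a $K_{s+1}$-minor model in which every vertex of each branch set has a neighbor in every earlier branch set. Gir\~ao, Norin, Tamitegama and Tan conjectured that graphs with no such model are $s$-colorable with monochromatic components of bounded size. The best previous bound that we know of uses $O(s\log^2 s)$ colors. We prove the following for every graph $G$ with no dominating $K_{s+1}$-model:
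\begin{enumerate}
\item $G$ is $2s$-colorable with clustering depending only on $s$.
\item If $G$ has maximum degree $\Delta\geq1$, then $G$ is $s$-colorable with clustering $O_s(\Delta)$.
\item For every $\eps>0$ and all non-negative vertex weights, $G$ becomes $s$-colorable with clustering depending only on $s$ and $\eps$ after deleting at most an $\eps$-fraction of the weight.
\end{enumerate}
The first result is within a factor of two of optimal. The second proves the conjecture for graphs of bounded degree. The third proves its fractional relaxation, with the optimal number of colors. The conjecture in full remains open.
\end{abstract}

\section{Introduction}

Hadwiger conjectured in 1943 that every graph with no $K_{s+1}$-minor is properly $s$-colorable. Illingworth and Wood \cite{IW} proposed a strengthening. A \emph{dominating $K_{s+1}$-model} in a graph is a sequence $(T_1,\dots,T_{s+1})$ of pairwise disjoint non-empty connected subgraphs such that, whenever $i<j$, \emph{every} vertex of $T_j$ has a neighbor in $T_i$. The Dominating Hadwiger Conjecture says that excluding such a model already suffices for a proper $s$-coloring. This holds for $s\leq4$ \cite{IW,D4CT}. It fails in general, because Hadwiger's conjecture has recently been disproved \cite{OpenAI}.

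This paper concerns a relaxation. A \emph{coloring} assigns a color to each vertex, with no condition on adjacent vertices. A \emph{monochromatic component} is a component of the subgraph induced by a color class, and the coloring has \emph{clustering} $\eta$ if no monochromatic component has more than $\eta$ vertices; see \cite{Survey} for background. In this setting Hadwiger's prediction is correct. After a series of improvements, including $2s$ colors by van den Heuvel and Wood \cite{vdHW} and $s+1$ colors by Liu and Wood \cite{LWHajos}, Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} proved that graphs with no $K_{s+1}$-minor are $s$-colorable with bounded clustering. Gir\~ao, Norin, Tamitegama and Tan asked for the same conclusion under the weaker hypothesis.

\begin{conjecture}[{\cite[Conjecture 27]{GNTT}}]
\label{Conj}
For every $s\in\N$ there exists $\eta\in\N$ such that every graph with no dominating $K_{s+1}$-model is $s$-colorable with clustering $\eta$.
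\end{conjecture}

They proved that $s$ colors suffice if monochromatic components need only have bounded maximum degree. They also proved that these graphs have average degree $O(s\log^2s)$, and so are properly $O(s\log^2s)$-colorable. We know of no better earlier bound for Conjecture~\ref{Conj}. One difficulty is that a dominating $K_{s+1}$-model contains two adjacent vertices of degree at least $s$. Hence for $s\geq3$ the class contains the $1$-subdivision of every graph, and the structure theorems for excluded minors and subdivisions do not apply.

Our main result is a linear bound.

\begin{theorem}
\label{Main}
For every $s\in\N$ there exists $\eta\in\N$ such that every graph with no dominating $K_{s+1}$-model is $2s$-colorable with clustering $\eta$.
\end{theorem}

Theorem~\ref{Main} does not prove Conjecture~\ref{Conj}, which we leave open. The next two results do attain the conjectured number of colors. The first settles the case of bounded degree.

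\begin{theorem}
\label{Degree}
For every $s\in\N$ there exists $K\in\N$ such that every graph with maximum degree at most $\Delta$ and no dominating $K_{s+1}$-model is $s$-colorable with clustering $K(\Delta+1)$.
\end{theorem}

The second settles the fractional relaxation, with no assumption on degrees.

\begin{theorem}
\label{Fractional}
For all $s\in\N$ and $\eps>0$ there exists $\eta\in\N$ such that for every graph $G$ with no dominating $K_{s+1}$-model and every $\omega:V(G)\to\mathbb{R}_{\geq0}$, there is a set $F\subseteq V(G)$ with $\omega(F)\leq\eps\,\omega(V(G))$ such that $G-F$ is $s$-colorable with clustering $\eta$.
\end{theorem}

By the minimax theorem, $F$ can instead be chosen at random so that each vertex lies in $F$ with probability at most $\eps$. In contrast, the fractional version of Hadwiger's conjecture for proper colorings is false \cite{OpenAI}.

Neither Conjecture~\ref{Conj} nor Theorem~\ref{Fractional} holds with $s-1$ colors, by a standard example; see \cite{Survey,NSW}. Take the complete $N$-ary tree with $s$ levels, and join every vertex to all its ancestors. This graph has no $K_{s+1}$-minor. Give each vertex at depth $i$ weight $N^{-i}$, so the total weight is $s$. A set inducing components with at most $\eta$ vertices has weight at most $1+\eta/N$, since its topmost vertices have total weight at most $1$. So for large $N$, any $s-1$ such sets miss nearly a $\frac1s$-fraction of the weight.

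Our starting point is an idea of Liu and Wood \cite{LWHajos,LWMinor}. Given a precolored set $B$, they single out the vertices with at least $s$ neighbors in $B$. There are few of these, so they can be colored in advance. Every other vertex is given a list that avoids the colors of its precolored neighbors. With only $s$ colors, these lists may still force a large monochromatic component, and Liu and Wood rely on spare colors, tangles and structure theorems to complete the coloring. We instead enlarge the set of exceptional vertices. It remains linear in $|B|$, but it now meets every obstruction of bounded degree.

\begin{theorem}
\label{Extension}
For every $s\in\N$ there exists $K\in\N$ such that for every graph $G$ with no dominating $K_{s+1}$-model, there is a map $B\mapsto\overline B$ on the subsets of $V(G)$ with the following properties.
\begin{enumerate}
\item $B\subseteq\overline B$ and $|\overline B|\leq K|B|$, and if $A\subseteq B$ then $\overline A\subseteq\overline B$.
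\item Let $\phi:B\to\{1,\dots,s\}$, and let $U\subseteq V(G)-\overline B$ be such that $G[U]$ has maximum degree at most $\Delta$. Then $G[U]$ has a coloring $c:U\to\{1,\dots,s\}$ with clustering $K(\Delta+1)$ such that $c(u)\neq\phi(b)$ for every edge $ub$ with $u\in U$ and $b\in B$.
\end{enumerate}
\end{theorem}

It is essential that $\overline B$ depends neither on $\phi$ nor on $\Delta$. The proof also borrows Haxell's augmenting method for independent transversals \cite{Haxell}, which Haxell, Szab\'o and Tardos \cite{HST} applied to clustered coloring; the principle, going back to Mader \cite{Mader}, of finding a connected set with a dense neighborhood; and a random coloring argument as in color-coding \cite{AYZ}.

Section~\ref{Prelim} defines $s$-systems, the configurations used throughout, and describes the obstructions to list coloring graphs of bounded degree. Section~\ref{Excluding} shows that a large system with few roots contains a dominating model. Section~\ref{Exposed} treats systems with many roots and proves Theorem~\ref{Extension}. Section~\ref{Proofs} deduces Theorems~\ref{Main}--\ref{Fractional}.

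\section{Preliminaries}
\label{Prelim}

Graphs are finite and simple. Let $\N:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. A set $T$ of vertices \emph{dominates} a set $X$ if every vertex in $X$ has a neighbor in $T$. We sometimes identify a component with its vertex set.

\subsection{Dominating Models}

The following lemma is immediate from the definition.

\begin{lemma}
\label{Link}
Let $G$ be a graph with no dominating $K_{s+1}$-model. Let $T,X\subseteq V(G)$ be disjoint, where $G[T]$ is non-empty and connected and $T$ dominates $X$. Then $G[X]$ has no dominating $K_s$-model.
\end{lemma}

The next result is the only one that we use without proof.

\begin{theorem}[\cite{IW}; see also \cite{GNTT}]
\label{Sparse}
For every $s\in\N$ there exists $d\in\N$ such that every graph $G$ with no dominating $K_{s+1}$-model has at most $d\,|V(G)|$ edges.
\end{theorem}

\subsection{Systems}

An \emph{$s$-system} in a graph $G$ is a tuple $(X_1,\dots,X_s;R)$, where the \emph{classes} $X_1,\dots,X_s$ are pairwise disjoint, possibly empty, subsets of $V(G)$, and $R$ is a subset of $X:=X_1\cup\dots\cup X_s$, such that:
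\begin{itemize}
\item[(S1)] For each $i\in[s]$, every component of $G[X_i]$ contains a vertex in $R$.
\item[(S2)] Whenever $i<j$, the set $X_i$ dominates $X_j-R$.
\end{itemize}
The vertices in $R$ are the \emph{roots}. We always drop the subscript to denote the union of the classes.

Given an $s$-system, fix for each $v\in X_j-R$ a neighbor $p_i(v)\in X_i$ for every $i\in[j]$, where $p_j(v)$ is the next vertex on a shortest path from $v$ to $R$ in $G[X_j]$. We say that $v$ \emph{points to} $p_i(v)$, and call the pair $(v,p_i(v))$ a \emph{pointer}. The \emph{weight} $w(u)$ of $u\in X$ is one plus the number of vertices pointing to $u$. Each vertex points to at most $s$ others, so
\[
w(X)\leq(s+1)|X|.
\]

\subsection{List Coloring}

A \emph{list-assignment} $L$ gives each vertex $v$ a non-empty finite set $L(v)$ of colors. An \emph{$L$-coloring} is a coloring $c$ with $c(v)\in L(v)$ for every vertex $v$.

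\begin{lemma}
\label{Obstruction}
Let $G$ be a graph with maximum degree at most $\Delta$, let $L$ be a list-assignment, and let $\eta\in\N$. If $G$ has no $L$-coloring with clustering $\eta$, then there exist a non-empty set $S\subseteq V(G)$, an $L$-coloring $c$ of $G[S]$, and a set $Z\subseteq S$ such that:
\begin{enumerate}
\item $|Z|\leq(\Delta+1)|S|/\eta$,
\item every monochromatic component of $G[S]$ intersects $Z$, and
\item for all $v\in S-Z$ and $a\in L(v)$, some neighbor of $v$ in $S$ has color $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By passing to a minimal non-colorable induced subgraph, we may assume that $G-u$ has an $L$-coloring with clustering $\eta$ for some vertex $u$.

Let $c$ be such a coloring. Consider a sequence $(u_1,a_1),\dots,(u_k,a_k)$, where $u_1=u$, the vertices $u_j$ are distinct, and $a_j\in L(u_j)$. Let $S_j$ be the union of the monochromatic components of color $a_j$ that contain a neighbor of $u_j$. Say the sequence is \emph{legal for $c$} if for every $j\geq2$:
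\begin{itemize}
\item[(A1)] $u_j\in S_1\cup\dots\cup S_{j-1}$ and $a_j\neq c(u_j)$, and
\item[(A2)] if $i<j$ and $a_i=a_j$, then $u_j$ has no neighbor in $S_i\cup\{u_i\}$.
\end{itemize}
By (A2), the sets $S_j$ are pairwise disjoint. Choose $c$ and a legal sequence so that $(|S_1|,\dots,|S_k|,\infty)$ is lexicographically minimal. In particular, the sequence has no legal extension.

\begin{claim}
$|S_j|\geq\eta$ for every $j\in[k]$.
\end{claim}

\begin{proof}
Suppose that $|S_j|<\eta$. Give $u_j$ the color $a_j$. Its new monochromatic component is $S_j\cup\{u_j\}$, so the resulting coloring $c'$ has clustering $\eta$. If $j=1$, then $c'$ colors all of $G$, a contradiction. So $u_j\in S_i$ for a unique $i<j$.

Let $h<i$. Then $u_j\notin S_h$, and if $a_h=a_j$ then $u_j$ has no neighbor in $S_h\cup\{u_h\}$. So $S_h$ is the same for $c'$ as for $c$. Since $a_j\neq c(u_j)=a_i$, the set $S_i$ loses $u_j$ and gains nothing. None of $u_1,\dots,u_i$ was recolored. Hence the first $i$ terms of the sequence are legal for $c'$, and they contradict minimality.
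\end{proof}

Let $S:=S_1\cup\dots\cup S_k$, and let $Z$ be the set of vertices in $S$ that are equal or adjacent to some $u_j$. Then $|S|\geq\eta k$ and $|Z|\leq(\Delta+1)k$, which proves Statement~1. Statement~2 follows from the definition of $S_j$.

Let $v\in S-Z$ and $a\in L(v)$. If $a=c(v)$, then $v$ has a neighbor in its own monochromatic component, by Statement~2. Otherwise, appending $(v,a)$ to the sequence must violate (A2). Since $v\notin Z$, it has a neighbor in some $S_i$ with $a_i=a$. This proves Statement~3.
\end{proof}

\section{Excluding Dominating Models}
\label{Excluding}

Our two main lemmas about systems are both proved by deleting the first class and applying induction. The next lemma is their common step. In its applications, $H$ contains the roots and the vertices of large weight, which need not be dominated in any useful way by the first class. We dominate them by giving up a few vertices that point to them.

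\begin{lemma}
\label{Prune}
Let $(X_1,\dots,X_s;R)$ be an $s$-system in a graph $G$, where $s\geq2$, and let $q\in\N$. Let $B\subseteq V(G)$ satisfy $B\cap X\subseteq R$. Let $P\subseteq X-(X_1\cup R)$ and $H\subseteq X-(X_1\cup P\cup B)$. Let $e$ be the number of pointers from $P$ to $X-(X_1\cup P\cup H\cup B)$. Then there exist $W\subseteq P$ and an $(s-1)$-system $(X_2',\dots,X_s';R')$ with $X_i'\subseteq X_i$ for each $i$, such that:
\begin{enumerate}
\item $P-W\subseteq X'\subseteq(P-W)\cup H\cup B$, and $X'\cap B\subseteq R'$,
\item $W$ dominates $X'\cap H$, and
\item $w(W)\leq s\,w(P)/q$ and $|R'-B|\leq e+q|H|+w(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$, let $I(h)$ be the set of vertices in $P$ that point to $h$. Let $H':=\{h\in H:|I(h)|\geq q\}$. For each $h\in H'$, put a vertex of minimum weight in $I(h)$ into $W$. Each vertex lies in at most $s$ of the sets $I(h)$, so
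\[
w(W)\leq\sum_{h\in H'}w(I(h))/q\leq s\,w(P)/q.
\]
Define
\[
X':=(P-W)\cup H'\cup\big(B\cap(X-X_1)\big)\quad\text{and}\quad X_i':=X'\cap X_i.
\]
Let $R'$ consist of $X'-P$, together with the vertices in $P-W$ that point to a vertex outside $X'\cup X_1$.

Every $v\in X_j'-R'$ has $p_2(v),\dots,p_j(v)\in X'$, which gives (S2). Applying $p_j$ decreases the distance to $R$ in $G[X_j]$, so repeated application leads within $X'_j$ to a vertex in $R'$. This gives (S1).

A vertex in $P\cap R'$ points to $W$, points to $H-H'$, or starts one of the $e$ pointers in the statement. Thus
\[
|R'-B|\leq|H'|+w(W)+(q-1)|H-H'|+e\leq e+q|H|+w(W).\qedhere
\]
\end{proof}

Both inductions use the same constants. Given $s\geq2$, $\delta\in(0,1]$ and $C'\geq1$, define
\begin{equation}
\label{Constants}
\gamma:=\frac{\delta}{18C'},\quad
q:=\Big\lceil\frac{s(s+1)}{\gamma}\Big\rceil,\quad
D:=\Big\lceil\frac{3(s+1)q}{\gamma}\Big\rceil,\quad
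C:=\frac{2D+1}{\gamma}.
\end{equation}
If $0\leq z\leq n/C$, then
\begin{equation}
\label{Small}
(2D+1)z\leq\gamma n,\qquad
q\Big(2z+\frac{3(s+1)n}{D}\Big)\leq2\gamma n,\qquad
\frac{s(s+1)n}{q}\leq\gamma n.
\end{equation}

\begin{lemma}
\label{Density}
For all $s\in\N$ and $\delta>0$ there exists $C\geq1$ such that every $s$-system $(X_1,\dots,X_s;R)$ in a graph with no dominating $K_{s+1}$-model satisfies
\[
|X_s|\leq\delta|X|+C|R|.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $\delta\leq1$. If $s=1$, then the graph has no edges, so $X_1=R$ and we take $C=1$. Now let $s\geq2$. Let $C'$ be the constant for $s-1$ and $\delta/2$, and define $\gamma,q,D,C$ by \eqref{Constants}.

Suppose that some $s$-system in a graph $G$ with no dominating $K_{s+1}$-model has $|X_s|>\delta n+C|R|$, where $n:=|X|$. Then $|R|\leq n/C$, so \eqref{Small} holds with $z=|R|$. Let $H$ be the set of vertices in $X-X_1$ that are roots or have weight greater than $D$. Then
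\[
|H|\leq|R|+(s+1)n/D\leq\gamma n.
\]
Call the vertices in $X-(X_1\cup H)$ \emph{plain}.

For $M\subseteq X-X_1$, let $\kappa(M)$ be the number of components of $G[X_1\cup M]$. Choose $M$ to minimize
\[
(2D+1)\,\kappa(M)+w(M).
\]
By (S1), $\kappa(\emptyset)\leq|R|$. So $w(M)\leq(2D+1)|R|\leq\gamma n$.

For each component $T$ of $G[X_1\cup M]$, let $P_T$ be the set of plain vertices $v\notin M$ with $p_1(v)\in T$. These sets partition the plain vertices outside $M$. Let $H_T$ be the set of vertices in $H-M$ to which some vertex in $P_T$ points.

\begin{claim}
\label{NoCross}
If $T\neq T'$, then no edge joins $P_T$ to $P_{T'}$.
\end{claim}

\begin{proof}
Adding the ends of such an edge to $M$ decreases $\kappa(M)$ by at least $1$ and increases $w(M)$ by at most $2D$, contrary to the choice of $M$.
\end{proof}

\begin{claim}
\label{FewCopies}
$q\sum_T|H_T|\leq2\gamma n$.
\end{claim}

\begin{proof}
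Suppose that $h$ lies in exactly $k\geq1$ of the sets $H_T$. Add to $M$ the vertex $h$ and one neighbor of $h$ from each corresponding set $P_T$. This decreases $\kappa(M)$ by at least $k-1$ and increases $w(M)$ by at most $w(h)+kD$. Hence $(2D+1)(k-1)\leq w(h)+kD$, which implies $k\leq2+w(h)/D$. Summing over $h$,
\[
\sum_T|H_T|\leq2|H|+\frac{(s+1)n}{D}\leq2|R|+\frac{3(s+1)n}{D}.
\]
The claim follows from \eqref{Small}.
\end{proof}

For each $T$, apply Lemma~\ref{Prune} to $P_T$ and $H_T$ with $B=\emptyset$. Let $e_T$, $W_T$ and $(X^T_2,\dots,X^T_s;R^T)$ be the corresponding number, set and system. By Claim~\ref{NoCross}, every pointer counted by $e_T$ ends in $M$. So
\[
\sum_Te_T\leq w(M)\leq\gamma n\qquad\text{and}\qquad\sum_Tw(W_T)\leq\frac{s(s+1)n}{q}\leq\gamma n.
\]
Every vertex in $X_s$ outside $H\cup M\cup\bigcup_TW_T$ lies in some $X^T_s$. Together with Claim~\ref{FewCopies}, this gives
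\[
\sum_T|X_s^T|\geq|X_s|-3\gamma n,\qquad
\sum_T|X^T|\leq(1+2\gamma)n,\qquad
\sum_T|R^T|\leq4\gamma n.
\]

Since $T$ dominates $P_T\supseteq W_T$, the set $T\cup W_T$ induces a connected subgraph. It is disjoint from $X^T$ and dominates $X^T$. By Lemma~\ref{Link}, $G[X^T]$ has no dominating $K_s$-model. By induction, $|X^T_s|\leq\frac\delta2|X^T|+C'|R^T|$. Summing over $T$,
\[
|X_s|\leq3\gamma n+\tfrac\delta2(1+2\gamma)n+4C'\gamma n\leq\tfrac\delta2n+9C'\gamma n=\delta n,
\]
a contradiction.
\end{proof}

\section{Exposed Vertices}
\label{Exposed}

Let $G$ be a graph, let $B\subseteq V(G)$, and let $s,m\in\N$. A vertex $v\notin B$ is \emph{$(s,m)$-exposed to $B$} if there is an $s$-system $(X_1,\dots,X_s;R)$ with $|X|\leq m$, $R\subseteq B$ and $v\in X_s$. Let $E_{s,m}(B)$ be the set of these vertices.

For example, if $v\notin B$ has distinct neighbors $b_1,\dots,b_s\in B$, then the classes $\{b_1\},\dots,\{b_{s-1}\},\{b_s,v\}$ show that $v$ is $(s,s+1)$-exposed to $B$. So the next lemma is a counterpart of the bounded growth lemma in \cite{LWHajos}, for a larger set of vertices.

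\begin{lemma}
\label{Growth}
For all $s,m\in\N$ there exists $C$ such that $|E_{s,m}(B)|\leq C|B|$ for every graph $G$ with no dominating $K_{s+1}$-model and every $B\subseteq V(G)$.
\end{lemma}

\begin{proof}
For each $v\in E_{s,m}(B)$, fix a system showing that $v$ is exposed. Choose $\rho:V(G)\to[s]$ uniformly at random. Say a system \emph{agrees} with $\rho$ if $\rho$ takes the value $i$ throughout its $i$-th class, for every $i$. Each chosen system agrees with probability at least $s^{-m}$. So for some $\rho$, the number $N$ of vertices whose systems agree is at least $s^{-m}|E_{s,m}(B)|$.

Take the union of these $N$ systems, class by class, and the union of their root sets. The resulting classes are pairwise disjoint because of $\rho$, and (S1) and (S2) are preserved. We obtain an $s$-system with $|X|\leq mN$, $|X_s|\geq N$ and $R\subseteq B$. Lemma~\ref{Density} with $\delta=\frac1{2m}$ gives $N\leq N/2+C_0|B|$, where $C_0$ depends only on $s$ and $m$. Hence $|E_{s,m}(B)|\leq2C_0s^m|B|$.
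\end{proof}

We next show that a system with a large matching into $B$ contains an exposed vertex. The matching edges allow the classes to be joined to $B$ by short paths. This lemma holds in every graph.

\begin{lemma}
\label{Local}
For all $s\in\N$ and $\delta>0$ there exist $m\in\N$ and $C\geq1$ such that the following holds. Let $(X_1,\dots,X_s;R)$ be an $s$-system in a graph $G$, and let $B\subseteq V(G)$ satisfy $B\cap X\subseteq R$. Let $Q\subseteq X_s-B$, and let $b:Q\to B-X$ be an injection such that $b(x)$ is adjacent to $x$ for every $x\in Q$. If
\[
|Q|>\delta|X|+C|R-B|,
\]
then there is an $(s+1)$-system $(Y_1,\dots,Y_{s+1};Y\cap B)$ with $Y\subseteq X\cup b(Q)$, $|Y|\leq m$ and $Y_{s+1}\cap Q\neq\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $\delta\leq1$. Let $n:=|X|$ and $z:=|R-B|$.

Both the base case and the inductive step use the following construction, for some $\ell\in\N$. The \emph{depth} of a vertex in $X_1$ is its distance to $R$ in $G[X_1]$. Choose a residue modulo $\ell$ that is the depth, modulo $\ell$, of at most $n/\ell$ vertices. Let $A$ consist of these vertices and the roots in $X_1$. By following pointers, each $v\in X_1$ is joined to some vertex $a(v)\in A$ by a path in $G[X_1]$ with at most $\ell$ vertices. Moreover,
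\begin{equation}
\label{Anchors}
|A-B|\leq z+n/\ell.
\end{equation}

First let $s=1$. Take $C:=1$, $\ell:=\lceil1/\delta\rceil$ and $m:=2\ell+2$. Then $|Q|>|A-B|$, so either $a(x)\in B$ for some $x\in Q$, or $a(x)=a(x')$ for distinct $x,x'\in Q$. In the first case, take a shortest path in $G[X_1]$ from $x$ to $a(x)$. In the second case, take a shortest path in $G[X_1]$ from $x$ to $x'$ and append $b(x')$. Either way, we have a path with at most $2\ell+1$ vertices from $x$ to $B$ that avoids $b(x)$. Let $Y_1$ be the set of its vertices other than $x$, and let $Y_2:=\{x,b(x)\}$. These classes form the required system.

Now let $s\geq2$. Let $m'$ and $C'$ be the constants for $s-1$ and $\delta/2$. Define $\gamma,q,D,C$ by \eqref{Constants}, and let
\[
\ell:=\lceil C\rceil,\qquad\ell':=1+\ell+q(2\ell+2),\qquad m:=m'(1+\ell').
\]
Since $|Q|\leq n$, we have $z\leq n/C$, so \eqref{Small} holds. Let $H$ be the set of vertices in $X-(X_1\cup B)$ that are roots or have weight greater than $D$. Then $|H|\leq z+(s+1)n/D$, so $q|H|\leq\gamma n$. Call the vertices in $X-(X_1\cup H\cup B)$ \emph{plain}. For each plain vertex $v$, let $\lambda(v):=a(p_1(v))$.

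Define $A_0\subseteq A_1\subseteq\cdots\subseteq A$ and sets $P_0\subseteq P_1\subseteq\cdots$ of plain vertices by
\begin{align*}
A_0&:=(A\cap B)\cup\{\lambda(x):x\in Q\text{ is plain}\},\\
P_j&:=\{v:v\text{ is plain and }\lambda(v)\in A_j\},\\
A_{j+1}&:=A_j\cup\{\lambda(v):v\text{ is plain and has a neighbor in }P_j\}.
\end{align*}
Every plain vertex in $Q$ lies in $P_0$, and every plain neighbor of a vertex in $P_j$ lies in $P_{j+1}$. The sets $P_{j+1}-P_j$ are pairwise disjoint, so there exists $i\in\{0,\dots,q-1\}$ such that
\begin{equation}
\label{Layer}
w(P_{i+1}-P_i)\leq(s+1)n/q\leq\gamma n.
\end{equation}

\begin{claim}
\label{ShortPaths}
There is a set $M$ of plain vertices with $w(M)\leq2\gamma n$ such that every vertex in $A_i$ is joined to $B$ by a path in $G[X_1\cup M\cup b(M\cap Q)]$ with at most $q(2\ell+2)$ vertices.
\end{claim}

\begin{proof}
For each $\alpha\in A_0-B$, put into $M$ one plain vertex $x\in Q$ with $\lambda(x)=\alpha$. The path from $\alpha$ to $p_1(x)$, followed by $x$ and $b(x)$, has at most $\ell+2$ vertices.

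For each $j<i$ and each $\alpha\in A_{j+1}-A_j$, put into $M$ two adjacent plain vertices $v$ and $u$ with $\lambda(v)=\alpha$ and $u\in P_j$. Then $\alpha$ is joined to $\lambda(u)\in A_j$, via $p_1(v),v,u,p_1(u)$, by a walk with at most $2\ell+2$ vertices.

By induction on $j$, each vertex in $A_j$ with $j\leq i$ is joined to $B$ by a suitable path with at most $(j+1)(2\ell+2)$ vertices. Finally, by \eqref{Anchors},
\[
w(M)\leq2D|A-B|\leq4Dn/C\leq2\gamma n.\qedhere
\]
\end{proof}

Apply Lemma~\ref{Prune} to $P:=P_i-M$, $H$ and $B$, obtaining $W$ and $(X'_2,\dots,X'_s;R')$. Every pointer counted by $e$ ends in $M$ or in $P_{i+1}-P_i$. So $e\leq3\gamma n$ by Claim~\ref{ShortPaths} and \eqref{Layer}. Also $w(W)\leq s(s+1)n/q\leq\gamma n$. Hence $|R'-B|\leq5\gamma n$.

Let $Q':=(Q\cap P)-W$. Then $Q'\subseteq X'_s-B$, and
\[
|Q'|\geq|Q|-|H|-|M|-|W|>\delta n-4\gamma n\geq\tfrac\delta2n+5C'\gamma n\geq\tfrac\delta2|X'|+C'|R'-B|.
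\]
By induction, there is an $s$-system $(Y_2,\dots,Y_{s+1};Y'\cap B)$, with vertex set $Y'\subseteq X'\cup b(Q')$, such that $|Y'|\leq m'$ and $Y_{s+1}\cap Q'\neq\emptyset$.

It remains to construct $Y_1$. Let
\[
T:=X_1\cup M\cup W\cup b(M\cap Q).
\]
The set $X_1\cup M\cup W$ is disjoint from $X'$. Also $b$ is injective, takes no value in $X$, and $M\cap Q'=\emptyset$. So $T$ is disjoint from $Y'$.

Let $y\in Y'-B$. Then either $y\in P$, or $y\in X'\cap H$ and $y$ has a neighbor in $W\subseteq P$. In the first case let $v:=y$, and in the second let $v$ be that neighbor. The path from $p_1(v)$ to $\lambda(v)\in A_i$ can be continued to $B$ by Claim~\ref{ShortPaths}. In both cases, some neighbor of $y$ is therefore joined to $B$ by a path in $G[T]$ with at most $\ell'$ vertices.

Let $Y_1$ be the union of the vertex sets of these paths, taking one for each $y$. Every component of $G[Y_1]$ intersects $B$, and $Y_1$ dominates $Y'-B$. So $Y_1,\dots,Y_{s+1}$ are the classes of the required system, which has at most $m'(1+\ell')=m$ vertices.
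\end{proof}

\begin{proof}[Proof of Theorem~\ref{Extension}]
If $s=1$, then $G$ has no edges, and we take $\overline B:=B$. So assume that $s\geq2$. Define the following:
\begin{itemize}
\item Let $C_1$ be the constant from Lemma~\ref{Density} for $s$ and $\delta=\frac1{2s}$.
\item Let $\delta_2:=1/(8s^3C_1)$, and let $m_2$ and $C_2$ be the constants from Lemma~\ref{Local} for $s-1$ and $\delta_2$.
\item Let $m:=\max\{m_2,s+1\}$, and let $C_3$ be the constant from Lemma~\ref{Growth} for $s$ and $m$.
\item Let $K$ be an integer greater than $\max\{4sC_1,\,C_2/\delta_2,\,C_3+1\}$.
\end{itemize}
Define $\overline B:=B\cup E_{s,m}(B)$. Statement~1 follows from Lemma~\ref{Growth} and the definition of exposed vertices.

For Statement~2, let $L(u)$ be the set of colors in $[s]$ that $\phi$ does not use on any neighbor of $u$ in $B$. No vertex in $U$ has $s$ neighbors in $B$, since it would then be exposed. So $L$ is a list-assignment of $G[U]$. Suppose that $G[U]$ has no $L$-coloring with clustering $K(\Delta+1)$. Let $S$, $c$ and $Z$ be given by Lemma~\ref{Obstruction}. Then $|Z|\leq|S|/K$.

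For each $v\in S-Z$ and each color $a\in[s]-L(v)$, choose a neighbor $b_a(v)\in B$ of $v$ with color $a$. Let $B'$ be the set of all chosen vertices. For $a\in[s]$, let $X_a$ be the set of vertices in $S\cup B'$ that have color $a$ under $c$ or $\phi$. Let $R:=Z\cup B'$ and $n:=|S|+|B'|$.

Every component of $G[X_a]$ intersects $R$, and every vertex in $S-Z$ has a neighbor in each of $X_1,\dots,X_s$. So these classes form an $s$-system with root set $R$, \emph{in whichever order they are listed}.

\begin{claim}
\label{ManyRoots}
$|B'|\geq n/(4sC_1)$.
\end{claim}

\begin{proof}
List a largest class last. By Lemma~\ref{Density}, $n/s\leq n/(2s)+C_1|R|$, so $|R|\geq n/(2sC_1)$. The claim follows since $|Z|\leq n/K\leq n/(4sC_1)$.
\end{proof}

For each $y\in B'$, fix a vertex $x(y)\in S-Z$ such that $y=b_{\phi(y)}(x(y))$. The colors $c(x(y))$ and $\phi(y)$ are distinct, since the first lies in $L(x(y))$ and the second does not. By Claim~\ref{ManyRoots}, the same ordered pair of colors occurs for at least $n/(4s^3C_1)=2\delta_2n$ vertices $y$. After renaming the colors, we may assume that this pair is $(s-1,s)$.

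Let $Q$ be the set of the corresponding vertices $x(y)$. Since $y=b_s(x(y))$, these vertices are distinct, and $b_s$ is an injection from $Q$ into $B\cap X_s$. Moreover, $Q\subseteq X_{s-1}-B$, and
\[
|Q|\geq2\delta_2n>\delta_2n+C_2|Z|.
\]
Apply Lemma~\ref{Local} to the $(s-1)$-system $(X_1,\dots,X_{s-1};R-X_s)$, whose roots outside $B$ all lie in $Z$. It shows that some vertex in $Q$ is $(s,m)$-exposed to $B$. But $Q\subseteq U$ and $U\cap\overline B=\emptyset$, a contradiction.
\end{proof}

\section{Proofs of the Main Theorems}
\label{Proofs}

Theorem~\ref{Degree} is the case $B=\emptyset$ and $U=V(G)$ of Theorem~\ref{Extension}, since $\overline\emptyset=\emptyset$. To handle unbounded degrees, we divide the graph into levels of bounded degree. A vertex is raised to a higher level if its degree is large, or if it is exposed to the levels far above it.

\begin{lemma}
\label{Levels}
For every $s\in\N$ there exists $\Delta\in\N$ such that the following holds. Let $G$ be a graph with no dominating $K_{s+1}$-model, and let $B\mapsto\overline B$ be the map from Theorem~\ref{Extension}. Then there are sets $V(G)=V_0\supseteq V_1\supseteq\cdots$, only finitely many of them non-empty, such that for every $i\geq0$:
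\begin{enumerate}
\item each vertex in $V_i-V_{i+1}$ has at most $\Delta$ neighbors in $V_i$, and
\item $\overline{V_{i+2}}\subseteq V_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ and $K$ be the constants from Theorems~\ref{Sparse} and~\ref{Extension}. Let $\theta:=1/(2K)$, $\Delta:=8dK$ and $n:=|V(G)|$. For $A\subseteq V(G)$, let $h(A)$ be the set of vertices in $A$ with more than $\Delta$ neighbors in $A$. The map $h$ is monotone, and $|h(A)|\leq2d|A|/\Delta=\theta|A|/2$.

Start with $V_0:=V(G)$ and $V_i:=\emptyset$ for $i\geq1$. In each round, keep $V_0$ and, simultaneously for all $i\geq0$, replace $V_{i+1}$ by
\[
h(V_i)\cup\overline{V_{i+2}}.
\]
Both maps are monotone, and no set shrinks in the first round, so no set ever shrinks. The inequalities $|V_i|\leq\theta^in$ hold initially. They are preserved in each round, because
\[
|h(V_i)|+|\overline{V_{i+2}}|\leq\tfrac\theta2\,\theta^in+K\theta^{i+2}n=\theta^{i+1}n.
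\]
In particular, $V_i$ stays empty whenever $\theta^in<1$, so the process stabilizes. At that point $V_{i+1}=h(V_i)\cup\overline{V_{i+2}}$ for every $i\geq0$. This gives both statements, and also $V_{i+2}\subseteq V_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\Delta$ and $V_0,V_1,\dots$ be given by Lemma~\ref{Levels}, and let $K$ be the constant from Theorem~\ref{Extension}. The sets $U_i:=V_i-V_{i+1}$ partition $V(G)$, and each $G[U_i]$ has maximum degree at most $\Delta$. Take two disjoint palettes of $s$ colors, one for the sets $U_i$ with $i$ even and one for those with $i$ odd.

Color the sets $U_i$ in decreasing order of $i$. When we reach $U_i$, the vertices already colored from its palette form the set
\[
B:=U_{i+2}\cup U_{i+4}\cup\cdots\subseteq V_{i+2}.
\]
Since $\overline B\subseteq\overline{V_{i+2}}\subseteq V_{i+1}$, the set $U_i$ is disjoint from $\overline B$. By Theorem~\ref{Extension}, $G[U_i]$ can be colored from its palette with clustering $K(\Delta+1)$ so that no edge between $U_i$ and $B$ is monochromatic.

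In the final coloring, no edge between distinct sets $U_i$ and $U_j$ is monochromatic. So this $2s$-coloring has clustering $K(\Delta+1)$, which depends only on $s$.
\end{proof}

The second palette serves only to separate consecutive levels. This is where the proof loses its factor of two against Conjecture~\ref{Conj}.

\begin{proof}[Proof of Theorem~\ref{Fractional}]
Let $d$ be the constant from Theorem~\ref{Sparse}, and let $C$ be the constant from Lemma~\ref{Density} for $s$ and $\delta=\eps/3$. Let $D:=\lceil3d/\eps\rceil$, $\sigma:=\lceil3C/\eps\rceil$ and $\eta:=D\sigma$. Order the vertices $v_1,\dots,v_n$ so that $\omega(v_1)\geq\dots\geq\omega(v_n)$. Call a monochromatic component \emph{big} if it currently has at least $\sigma$ vertices. Process each vertex $v$ in order, as follows:
\begin{itemize}
\item If $v$ has more than $D$ earlier neighbors, then put $v$ in a set $F_1$.
\item Otherwise, if $v$ has a neighbor in a big component of every color in $[s]$, then put $v$ in a set $F_2$.
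\item Otherwise, give $v$ the least color $a\in[s]$ such that $v$ has no neighbor in a big component of color $a$.
\end{itemize}
Vertices in $F:=F_1\cup F_2$ remain uncolored. Coloring a vertex creates a component with at most $1+D(\sigma-1)\leq\eta$ vertices, so $G-F$ is $s$-colored with clustering $\eta$.

Consider the moment after $v_j$ is processed. By Theorem~\ref{Sparse}, $|F_1|\leq dj/D\leq\eps j/3$. For $a\in[s]$, let $X_a$ be the union of the big components of color $a$, and then add $F_2$ to $X_s$. Let $R$ contain one vertex from each big component. A big component stays big, so the rules above ensure that $(X_1,\dots,X_s;R)$ is an $s$-system. It has $|X|\leq j$ and $|R|\leq j/\sigma$. By Lemma~\ref{Density},
\[
|F_2|\leq|X_s|\leq\eps j/3+Cj/\sigma\leq2\eps j/3.
\]
Thus the final set $F$ contains at most $\eps j$ of the vertices $v_1,\dots,v_j$, for every $j$. Writing $\omega(v_{n+1}):=0$,
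\[
\omega(F)=\sum_{j=1}^n\big(\omega(v_j)-\omega(v_{j+1})\big)\,\big|F\cap\{v_1,\dots,v_j\}\big|\leq\eps\,\omega(V(G)).\qedhere
\]
\end{proof}

\end{document}
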